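\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tW}{\tilde W}
\newcommand{\ud}{\underline}
\newcommand{\gd}{\langle\delta\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\lead}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal length elements and leading terms of roots]
{Minimal length elements and leading terms of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite Coxeter group, minimal length element, strong conjugacy,
good element}
\subjclass[2020]{20F55, 20E45}

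\begin{abstract}
We give a short proof of the Geck--Pfeiffer theorem, in its twisted form, on
the shortest elements of a conjugacy class of a finite Coxeter group. It
consists of an averaging argument and one wall-crossing computation, and needs
no induction on the group. The same method yields the known results on
elliptic classes, centralizers and good elements.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a conjugacy class $\co$ of a finite Coxeter group $W$, and write
$\co_{\min}$ for the set of its shortest elements. Geck and Pfeiffer \cite{GP}
proved that every element of $\co$ can be brought into $\co_{\min}$ by
conjugations by simple reflections that never increase the length, and that
any two elements of $\co_{\min}$ are strongly conjugate. This theorem
underlies the character theory of Hecke algebras. Geck and Michel \cite{GM}
found ``good'' elements in $\co_{\min}$, whose powers in the braid monoid have
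a simple form. Twisted classes were treated in \cite{GKP} and \cite{He}. For
elliptic classes, Lusztig \cite{Lu} conjectured a refinement that describes
centralizers.

The first proofs went through the classification and used computers. He and
Nie \cite{HN} proved all these statements uniformly. They follow the gradient
flow of $v\mapsto\|wv-v\|^2$ towards one eigenspace of $w$, establish length
formulas for the chambers touching that eigenspace, and continue by induction
in a parabolic subgroup with a new twist. As far as we know, this has remained
the only uniform approach. Malten \cite{Mal} develops it further, and
Marquis's theorem for arbitrary Coxeter groups \cite{Mar} takes the finite
case as an input.

Here we treat all the eigenspaces at once. We replace each root by its
\emph{leading term}, the nonzero component that $w$ rotates through the
smallest angle. The leading terms define a second hyperplane arrangement, and
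each region of it determines a Weyl chamber, which we call a \emph{limit
chamber}. The substitutions $v\mapsto 2v+w^{\pm1}v$ carry any chamber to a
limit chamber without increasing the length (Proposition \ref{average}).
Crossing a wall of the second arrangement is a strong conjugation (Proposition
\ref{wall}). The main result, Theorem \ref{main}, follows from these two
facts, and so does its elliptic refinement, Theorem \ref{elliptic}. No
gradient flow, length formula or parabolic subgroup enters their proofs.
Section 5, which they do not need, gives a direct proof of the theorem on good
elements.

Several ingredients are borrowed. The translation into chambers and the idea
of moving towards the smallest angle come from \cite{HN}. The limit chambers
turn out to be the chambers ``in good position'' of \cite[\S5]{HN}, and it is
known from the gradient flow method that every element can be reduced to good
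position; see \cite{Mal}. The inequality in Lemma \ref{between} is that of
\cite[Lemma 4.3]{Mar}, and Marquis also moves a point $x$ along the segment
$[x,wx]$, for $w$ of infinite order. That repeated averaging of a polygon
isolates its lowest harmonic is classical; see for example \cite{Sch}. Our
contribution is to use this averaging, together with wall-crossing among the
leading terms, in place of the flow, the length formulas and the induction.

\section{Twisted conjugacy classes and galleries}

\subsection{}
Let $(W,S)$ be a finite Coxeter system and $\delta$ an automorphism of $W$
with $\delta(S)=S$. Form $\tW=\gd\ltimes W$, so that
$\delta x\delta^{-1}=\delta(x)$, and extend the length function by
$\ell(\delta^ix)=\ell(x)$ for $x\in W$. Left multiplication by $\delta^{-1}$
preserves lengths and turns the twisted conjugation
$y\mapsto\delta(x)yx^{-1}$ of $W$ into ordinary conjugation by $x$. Twisted
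classes are therefore covered by the study of $W$-conjugacy classes in $\tW$.

Let $w,w'\in\tW$. We write $w\to w'$ if $w'$ is reached from $w$ by finitely
many steps $y\mapsto sys$ with $s\in S$ and $\ell(sys)\le\ell(y)$, and
$w\approx w'$ if both $w\to w'$ and $w'\to w$. The elements $w,w'$ are
\emph{elementarily strongly conjugate} if $\ell(w)=\ell(w')$ and
$w'=xwx^{-1}$ for some $x\in W$ such that
\[
\ell(xw)=\ell(x)+\ell(w)\quad\text{or}\quad\ell(wx^{-1})=\ell(x)+\ell(w).
\]
This relation is symmetric, because $xw=w'x$ and $wx^{-1}=x^{-1}w'$. Its
transitive closure is \emph{strong conjugacy}, written $w\sim w'$.

\subsection{}
We need only basic facts on reflection groups, for which see
\cite[Ch.~1]{Hu}. Let $V$ be the geometric representation of $W$, with inner
product $(\ ,\ )$ and root system $\Phi$. We let $\delta$ permute the simple
roots. Then $\tW$ acts on $V$ by isometries preserving $\Phi$. For
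$\alpha\in\Phi$ put $H_\alpha=\alpha^\perp$. The \emph{chambers} are the
connected components of $V-\bigcup_\alpha H_\alpha$. The sign of $\alpha$ on a
chamber means the sign of $(\alpha,\cdot)$ there. If $C$ is the fundamental
chamber, then $\delta C=C$, and each chamber $A$ equals $x_AC$ for a unique
$x_A\in W$.

Let $\fH(A,B)$ be the set of root hyperplanes separating the chambers $A$ and
$B$, and let $d(A,B)$ be its cardinality. With $\sd$ denoting symmetric
difference,
\begin{equation}\label{sym}
\fH(A,D)=\fH(A,B)\sd\fH(B,D).
\end{equation}
Thus $d$ is a $\tW$-invariant metric, and $d(C,gC)=\ell(g)$ for $g\in\tW$.
Chambers at distance $1$ are \emph{adjacent}. A \emph{gallery} is a sequence
of successively adjacent chambers, and $d(A,B)$ is the least number of steps
in a gallery from $A$ to $B$. We say that $B$ lies \emph{between} $A$ and $D$
if $\fH(A,B)\subset\fH(A,D)$, or equivalently if $d(A,D)=d(A,B)+d(B,D)$.

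\subsection{}
From now on we fix $w\in\tW$. Let $\co$ be its $W$-conjugacy class and
$\co_{\min}$ the set of shortest elements of $\co$. The elements of $\co$ are
the $w_A=x_A^{-1}wx_A$, and
\[
\ell(w_A)=d(A,wA)=d(A,w^{-1}A).
\]
We call $A$ \emph{minimal} if $w_A\in\co_{\min}$. If $A$ and $B$ are adjacent,
then $x_B=x_As$ for some $s\in S$, so that $w_B=sw_As$.

We write $A\lead B$ if there is a gallery from $A$ to $B$ all of whose
chambers $D$ satisfy $\ell(w_D)\le\ell(w_A)$. This relation is transitive.

\begin{lem}\label{between}
Let $\epsilon=\pm1$. If $B$ lies between $A$ and $w^\epsilon A$, then
$A\lead B$.
\end{lem}

\begin{proof}
Every chamber $D$ of a shortest gallery from $A$ to $B$ also lies between $A$
and $w^\epsilon A$. Hence
\[
\ell(w_D)\le d(D,w^\epsilon A)+d(w^\epsilon A,w^\epsilon D)
=d(D,w^\epsilon A)+d(A,D)=\ell(w_A).\qedhere
\]
\end{proof}

\begin{lem}\label{strong}
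Suppose that $\ell(w_A)=\ell(w_B)$. Then $w_A\sim w_B$ in each of the
following cases.

(1) $\fH(A,B)\cap\fH(A,wA)=\emptyset$.

(2) $A$ and $B$ are adjacent.
\end{lem}

\begin{proof}
(1) Put $x=x_B^{-1}x_A$. Then $w_B=xw_Ax^{-1}$, and by \eqref{sym}
\[
\ell(xw_A)=d(B,wA)=d(B,A)+d(A,wA)=\ell(x)+\ell(w_A).
\]

(2) Let $\fH(A,B)=\{H\}$. By (1), applied to $(A,B)$ and to $(B,A)$, we may
assume that $H$ separates $A$ from $wA$ and $B$ from $wB$. Then $H$ separates
$wA$ from $wB$, so $H=wH$. The reflection $s_H$ in $H$ therefore commutes with
$w$. Since $x_B=s_Hx_A$, we get $w_B=w_A$.
\end{proof}

\section{Limit chambers}

\subsection{}
As $w$ is an isometry, $w+w^{-1}$ is self-adjoint, and $V$ is the orthogonal
direct sum of the $w$-stable subspaces
\[
V^\theta=\ker(w+w^{-1}-2\cos\theta),\qquad 0\le\theta\le\pi.
\]
The element $w$ acts as $1$ on $V^0$ and as $-1$ on $V^\pi$. It has no real
eigenvector in any other $V^\theta$.

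For $\alpha\in\Phi$, let $\theta(\alpha)$ be the least $\theta$ such that
$\alpha$ has a nonzero component in $V^\theta$. We call this component the
\emph{leading term} of $\alpha$ and denote it by $\alpha^*$. Clearly
$(w\alpha)^*=w\alpha^*$. The hyperplanes $(\alpha^*)^\perp$ are the
\emph{leading hyperplanes}. Let $\Omega$ be the complement of their union. It
is $w$-stable, and we call its connected components \emph{regions}.

\subsection{}
The operator
\[
T=(2+w^{-1})(2+w)=5+2(w+w^{-1})
\]
acts on $V^\theta$ by the scalar $\lambda_\theta=5+4\cos\theta$, which is
positive and strictly decreasing in $\theta$. Hence
\[
\lim_{n\to\infty}\lambda_{\theta(\alpha)}^{-n}\,(\alpha,T^nv)=(\alpha^*,v)
\qquad(\alpha\in\Phi,\ v\in V).
\]
For $v\in\Omega$, it follows that the points $T^nv$ with $n$ large all lie in
one chamber $A(v)$, and that
\begin{equation}\label{sign}
\text{the sign of $\alpha$ on $A(v)$ is the sign of $(\alpha^*,v)$.}
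\end{equation}
We call the chambers $A(v)$ \emph{limit chambers}. By \eqref{sign}, $A(v)$
depends only on the region containing $v$, and $A(wv)=wA(v)$.

\begin{prop}\label{average}
For every chamber $A$ there is a limit chamber $B$ with $A\lead B$.
\end{prop}

\begin{proof}
Given $v_0\in V$, put $\epsilon_k=(-1)^k$ and
$v_{k+1}=2v_k+w^{\epsilon_k}v_k$, so that $v_{2n}=T^nv_0$. The linear maps
$v_0\mapsto v_k$ are invertible, and countably many hyperplanes cannot cover
the open set $A$. So we can choose $v_0\in A\cap\Omega$ such that each $v_k$
lies in a chamber $A_k$.

A root that is positive on both $A_k$ and $w^{\epsilon_k}A_k$ is positive at
$v_{k+1}$. This says that $A_{k+1}$ lies between $A_k$ and
$w^{\epsilon_k}A_k$, so $A_k\lead A_{k+1}$ by Lemma \ref{between}. Finally,
$A_0=A$ and $A_{2n}=A(v_0)$ for large $n$.
\end{proof}

\subsection{}
Two regions are \emph{adjacent} if exactly one leading hyperplane separates
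them. As in every finite hyperplane arrangement, any two regions are joined by
a sequence of successively adjacent ones.

\begin{prop}\label{wall}
Let $R,R'$ be adjacent regions, with limit chambers $A,B$. Let
$\beta\in V^\theta$ be a leading term such that $\beta^\perp$ separates $R$
from $R'$.

(1) If $\theta\ne0$, then $A\lead B$ and $B\lead A$.

(2) If $\theta=0$, then $w_A\sim w_B$.

\noindent In both cases $\ell(w_A)=\ell(w_B)$.
\end{prop}

\begin{proof}
By \eqref{sign}, we have $\fH(A,B)=\{H_\alpha;\ \alpha^*\in\RR\beta\}$.

(1) We claim that $(\beta,v)$ and $(\beta,w^\epsilon v)$ have opposite signs
for some $v\in R$ and some $\epsilon=\pm1$. This is clear if $\theta=\pi$.
Let $0<\theta<\pi$. A segment from $R$ to $R'$ meets $\beta^\perp$ at a point
$p$ lying on no other leading hyperplane. The vectors $w^{\pm1}\beta$ are
leading terms not proportional to $\beta$, so $(\beta,wp)$ and
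$(\beta,w^{-1}p)$ are nonzero. Moreover,
\[
(\beta,wp)+(\beta,w^{-1}p)=2\cos\theta\,(\beta,p)=0.
\]
Thus $(\beta,wv)$ and $(\beta,w^{-1}v)$ have opposite signs for $v\in R$ close
to $p$. One of these signs is opposite to that of $(\beta,v)$, which proves
the claim.

By the claim and \eqref{sign}, every root $\alpha$ with $\alpha^*\in\RR\beta$
has opposite signs on $A=A(v)$ and on $w^\epsilon A=A(w^\epsilon v)$. So $B$
lies between $A$ and $w^\epsilon A$, and $A\lead B$ by Lemma \ref{between}.
Exchanging $R$ and $R'$ gives $B\lead A$. In particular the two lengths agree.

(2) Here $w\beta=\beta$. So $w$ permutes the roots with
$\alpha^*\in\RR\beta$, and by \eqref{sign} each of them has the same sign on
$A$ as on $wA$. In other words, $\fH(wA,wB)=\fH(A,B)$, and this set is
disjoint from $\fH(A,wA)$. By \eqref{sym},
\[
\fH(B,wB)=\fH(B,A)\sd\fH(A,wA)\sd\fH(wA,wB)=\fH(A,wA).
\]
Hence $\ell(w_A)=\ell(w_B)$, and Lemma \ref{strong}(1) applies.
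\end{proof}

\begin{cor}\label{minimal}
Every limit chamber is minimal.
\end{cor}

\begin{proof}
By Proposition \ref{wall}, $\ell(w_B)$ has the same value for all limit
chambers $B$. By Proposition \ref{average}, this value is at most $\ell(w_A)$
for every chamber $A$.
\end{proof}

\section{Strong conjugacy}

We can now prove the theorem of \cite{GP} and \cite{GKP}, in the form given in
\cite[Theorem 3.2]{HN}.

\begin{thm}\label{main}
Let $(W,S)$ be a finite Coxeter system, $\delta$ an automorphism of $W$ with
$\delta(S)=S$, and $\co$ a $W$-conjugacy class in $\gd\ltimes W$.

(1) Every $y\in\co$ satisfies $y\to y'$ for some $y'\in\co_{\min}$.

(2) Any two elements of $\co_{\min}$ are strongly conjugate.
\end{thm}

\begin{proof}
Fix $w\in\co$ and use the notation above.

(1) Write $y=w_A$, and suppose that $A$ is not minimal. By Proposition
\ref{average} and Corollary \ref{minimal}, there is a gallery
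$A=A_0,\dots,A_n$ with $A_n$ minimal and $\ell(w_{A_i})\le\ell(y)$ for all
$i$. Let $k$ be the first index at which this inequality is strict. Then
$y\to w_{A_k}$, and we conclude by induction on $\ell(y)$.

(2) Call two minimal chambers \emph{linked} if they are joined by a gallery of
minimal chambers. By Lemma \ref{strong}(2), linked chambers give strongly
conjugate elements. If $A$ is minimal and $A\lead B$, then $A$ and $B$ are
linked, by the definition of $\lead$. So Proposition \ref{average} links every
minimal chamber to a limit chamber. By Corollary \ref{minimal} and Proposition
\ref{wall}, the limit chambers of adjacent regions are linked if $\theta\ne0$,
and give strongly conjugate elements if $\theta=0$. Since any two regions are
joined through adjacent ones, the assertion follows.
\end{proof}

\section{Elliptic conjugacy classes}

The class $\co$ is \emph{elliptic} if its elements fix no nonzero vector of
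$V$. The argument just given also proves \cite[Theorem 4.2]{HN}, which reads
as follows.

\begin{thm}\label{elliptic}
Let $\co$ be elliptic, let $w\in\co_{\min}$, and let $x\in W$ satisfy
$x^{-1}wx\in\co_{\min}$. Then $x=s_1\cdots s_t$ for some $s_1,\dots,s_t\in S$
such that $s_k\cdots s_1ws_1\cdots s_k\in\co_{\min}$ for all $k$.
\end{thm}

\begin{proof}
Since $V^0=0$, the case $\theta=0$ does not occur in the proof of Theorem
\ref{main}(2). So any two minimal chambers are linked. Take a gallery
$C=A_0,\dots,A_t=xC$ of minimal chambers, and define $s_k$ by
$x_{A_k}=x_{A_{k-1}}s_k$.
\end{proof}

\begin{cor}
Let $\co$ be elliptic and $w\in\co_{\min}$.

(1) We have $w\approx w'$ for all $w'\in\co_{\min}$.

(2) Every element of the centralizer of $w$ in $W$ has an expression
$s_1\cdots s_t$ as in Theorem \ref{elliptic}.
\end{cor}

\begin{rmk}
Part (1) was obtained case by case in \cite{GP2}, \cite{GKP} and \cite{He}.
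Part (2) is Lusztig's conjecture \cite[1.2]{Lu}, checked case by case by
Lusztig and Michel. The first uniform proof of both is in \cite{HN}.
\end{rmk}

\section{Good elements}

\subsection{}
Let $B^+$ be the braid monoid of $(W,S)$, and let $g\mapsto\ud g$ be the
canonical lift $\tW\to\gd\ltimes B^+$. It satisfies $\ud{gh}=\ud g\,\ud h$
whenever $\ell(gh)=\ell(g)+\ell(h)$. For $J\subset S$, let $W_J$ be the
subgroup generated by $J$, and $\Delta_J$ the lift of its longest element.

An element $g\in\tW$ of order $N$ is \emph{good} if
$\ud g^N=\Delta_{J_1}^{2n_1}\cdots\Delta_{J_l}^{2n_l}$ for some
$J_1\supsetneq\dots\supsetneq J_l$ and positive integers $n_i$. It is
\emph{very good} if in addition $N$ is even and
$\ud g^{N/2}\in\gd\,\Delta_{J_1}^{n_1}\cdots\Delta_{J_l}^{n_l}$.

\subsection{}\label{position}
Let $\ud\theta=(\theta_1,\dots,\theta_r)$ be a strictly increasing sequence in
$[0,\pi]$. Let $\Phi_j$ be the set of roots orthogonal to
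$F_j=V^{\theta_1}+\dots+V^{\theta_j}$, with $\Phi_0=\Phi$. We assume that
$\ud\theta$ is \emph{admissible}, meaning that $\Phi_r=\emptyset$. The roots
in $\Phi_{j-1}-\Phi_j$ are said to have \emph{level} $j$. Levels are preserved
by $w$.

For each $j$, choose $v_j\in V^{\theta_j}$ orthogonal to no root of level $j$.
Put $p_j=v_1+\eta v_2+\dots+\eta^{j-1}v_j$, with $\eta>0$ small. Then $p_r$
lies in a chamber $A(v_1,\dots,v_r)$ on which every root $\alpha$ of level $j$
has the sign of $(\alpha,v_j)$. The point $p_j$ lies in the closure of this
chamber, and $\Phi_j$ is exactly the set of roots orthogonal to $p_j$.

The chambers so obtained are said to be \emph{in good position} for
$(w,\ud\theta)$. If $A$ is in good position for $(w,\ud\theta)$, then $C$ is
in good position for $(w_A,\ud\theta)$. If $\ud\theta$ lists all the angles
with $V^\theta\ne0$, the chambers in good position are the limit chambers, by
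\eqref{sign}.

\begin{rmk}
This agrees with the definition in \cite[\S5.2]{HN}. There one asks, for each
$j$, for a point of $F_j$ that is orthogonal to no root outside $\Phi_j$ and
lies in the closure of the $\Phi_{j-1}$-chamber containing $A$. The point
$p_j$ has these properties. Conversely, the $V^{\theta_j}$-component of such a
point can serve as $v_j$.
\end{rmk}

\subsection{}
Suppose that $C$ is in good position for $(w,\ud\theta)$. Since
$p_j\in\bar C$, the set $\Phi_j$ is the root system of a standard parabolic
subgroup $W_{S_j}$, and $S=S_0\supset S_1\supset\dots\supset S_r=\emptyset$.
The following formula is due to He and Nie \cite[\S5]{HN}. We prove it by
reading braids off sequences of chambers, as in Deligne \cite{De}.

\begin{thm}\label{power}
Let $w\in\tau W$ with $\tau\in\gd$, and let $C$ be in good position for
$(w,\ud\theta)$. Let $m$ be a positive integer with $m\theta_j\in\pi\ZZ$ for
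all $j$. Put $\theta_0=0$ and $a_j=m(\theta_j-\theta_{j-1})/\pi$. Then
\[
\ud w^m=\tau^m\Delta_{S_0}^{a_1}\Delta_{S_1}^{a_2}\cdots
\Delta_{S_{r-1}}^{a_r}.
\]
\end{thm}

\begin{proof}
Write $C=A(v_1,\dots,v_r)$. Put $u_j=0$ if $\theta_j\in\{0,\pi\}$, and
otherwise define $u_j$ by $wv_j=\cos\theta_j\,v_j+\sin\theta_j\,u_j$. The
curve $v_j(z)=\cos z\,v_j+\sin z\,u_j$ in $V^{\theta_j}$ then satisfies
$wv_j(z)=v_j(z+\theta_j)$.

For $\alpha$ of level $j$, the function $f_\alpha(z)=(\alpha,v_j(z))$ is
nonzero at $0$, its zeros form one coset of $\pi\ZZ$, and
$f_\alpha(z+\pi)=-f_\alpha(z)$. Choose $\rho>0$ such that no $f_\alpha$ has a
zero in $[0,\rho]$ or in $\rho+\frac\pi m\ZZ$. For $t=(t_1,\dots,t_r)$ in the
lattice $\Lambda=\frac\pi m\ZZ^r$, put
\[
A_t=A\bigl(v_1(t_1+\rho),\dots,v_r(t_r+\rho)\bigr).
\]
Then $A_0=C$ and $A_{t+\ud\theta}=wA_t$.

A \emph{step} is a pair $(t,t')$ in $\Lambda$ with $0\le t'_j-t_j\le\pi$ for
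all $j$. Its \emph{braid} is the lift of $x_{A_t}^{-1}x_{A_{t'}}$. A
\emph{chain} is a sequence of consecutive steps, and its braid is the product
of their braids from left to right.

We claim that the braid of a chain depends only on its endpoints. Let
$(t,t'')$ be a step, and let $t'\in\Lambda$ satisfy $t\le t'\le t''$
coordinatewise. For $\alpha$ of level $j$, the function $f_\alpha$ has at most
one zero in $[t_j+\rho,t''_j+\rho]$. Hence $A_{t'}$ lies between $A_t$ and
$A_{t''}$, and subdividing the step at $t'$ does not change the braid. We may
thus assume that every step adds a vector $\frac\pi me_j$, where
$e_1,\dots,e_r$ is the standard basis. Two consecutive such steps in different
directions can be merged into one step and then subdivided in the opposite
order. This proves the claim.

We compare two chains from $-m\ud\theta$ to $0$. The first adds $\ud\theta$ at
each step, and so visits $w^{-m}C,\dots,w^{-1}C,C$. Since
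$x_{w^{-k}C}=w^{-k}\tau^k$, the step from $w^{-k-1}C$ to $w^{-k}C$ has braid
$\tau^{-k-1}\ud w\,\tau^k$. The braid of this chain is $\tau^{-m}\ud w^m$.

Put $c_j=\pi(e_j+\dots+e_r)$. The second chain adds $c_1$ in its first $a_1$
steps, $c_2$ in the next $a_2$ steps, and so on. Consider one of its steps
$(t,t+c_j)$. We have $t_1=\dots=t_{j-1}=0$, so only roots of $\Phi_{j-1}$ can
have different signs on $C$ and on $A_t$. Hence $x_{A_t}\in W_{S_{j-1}}$, and
$x_{A_t}$ preserves $\Phi_{j-1}$. The step reverses the signs of exactly the
roots in $\Phi_{j-1}$. So $x_{A_t}^{-1}x_{A_{t+c_j}}$ is the longest element
of $W_{S_{j-1}}$. The braid of the second chain is therefore
$\Delta_{S_0}^{a_1}\cdots\Delta_{S_{r-1}}^{a_r}$, and the theorem follows from
the claim.
\end{proof}

\subsection{}
As in \cite{HN}, we call $\co$ \emph{quasi-elliptic} if no root is orthogonal
to $(V^0)^\perp$, that is, if $w$ fixes no root.

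\begin{cor}
Let $\co$ be a $W$-conjugacy class in $\tW$ whose elements have order $N$.

(1) The set $\co_{\min}$ contains a good element, which is very good if $N$ is
even. In fact $w_A$ is such an element for every limit chamber $A$.

(2) If $\co$ is quasi-elliptic, it contains a good element $g$ with
$\ud g^N\in\Delta_S^2B^+$.
\end{cor}

\begin{proof}
We may assume $S\ne\emptyset$. If $w\in\tau W$, then $\tau^N=1$, and
$N\theta\in2\pi\ZZ$ whenever $V^\theta\ne0$.

For (1), let $\ud\theta$ list all these angles. The element $w_A$ lies in
$\co_{\min}$ by Corollary \ref{minimal}. Apply Theorem \ref{power} to it with
$m=N$, and also with $m=N/2$ if $N$ is even. Then discard the trivial factors
and combine those with the same $S_j$.

For (2), let $\ud\theta$ list the nonzero angles with $V^\theta\ne0$. This
sequence is admissible. Take $g=w_A$ with $A$ in good position for
$(w,\ud\theta)$, and apply Theorem \ref{power} with $m=N$. All the $a_j$ are
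even, and $a_1=N\theta_1/\pi\ge2$.
\end{proof}

\end{document}
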